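# Order polytopes and flow polytopes among the faces of the alternating sign matrix polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros, Morales and Striker found faces of the alternating sign matrix polytope $\mathcal A(n)$, of dimension up to $\binom n2$, that are both order polytopes and unit flow polytopes. We construct such a face of dimension $n^2-3n+3$ and prove that this is the maximum. For order polytopes alone the maximum is $n^2-3n+4$. We also determine which order polytopes and which unit flow polytopes occur as faces, and we give a criterion for an arbitrary face to be an order polytope.

## 1. Introduction

The polytope $\mathcal A(n)$ consists of the real $n\times n$ matrices whose row and column sums are $1$ and whose initial partial row and column sums lie in $[0,1]$. It has dimension $(n-1)^2$, and its vertices are the alternating sign matrices (ASMs) [BK, Str]. Faces are always assumed nonempty.

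The *order polytope* $\mathcal O(P)$ of a finite poset $P$ is the set of order-preserving maps $P\to[0,1]$. Its facets correspond to the cover relations of $\hat P=P\cup\{\hat0,\hat1\}$ [Sta]. Let $P^\circ$ be the Hasse diagram of $\hat P$ with $\hat0$ and $\hat1$ identified.

For an acyclic digraph $G$ and an integer vector $\mathbf a$, let $\mathcal F_G(\mathbf a)$ be the polytope of nonnegative flows with net outflow $a_v$ at each vertex $v$. If $G$ has a unique source $s$ and a unique sink $t$, then $\mathcal F_G=\mathcal F_G(e_s-e_t)$ is a *unit flow polytope*. Its vertices are the *routes*, that is, the directed $s$–$t$ paths.

### Previous results

Mészáros, Morales and Striker [MMS, Theorem 1.1] proved that certain faces $\mathcal P_\lambda(n)$ of $\mathcal A(n)$ are integrally equivalent both to order polytopes of skew staircases and to unit flow polytopes. The largest is the ASM-CRY polytope, of dimension $\binom n2$. I know of no family of larger such faces in the literature. Later work includes the following.

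- Heuer, Solhjem and Striker [HSS] proved an analogue for all skew shapes in the *partial* ASM polytope.
- Dinkelman and Morris [DM] found restrictions on arbitrary faces of $\mathcal A(n)$. For example, none has the combinatorial type of the Birkhoff polytope $B_3$.
- Liu, Mészáros and St. Dizier [LMS] showed that certain planar marked order polytopes are flow polytopes.
- Higashitani and Ohsugi [HO] determined which unit flow polytopes are order polytopes. An arc is *idle* if it is the only arc leaving its tail or the only arc entering its head; contracting it preserves $\mathcal F_G$. If $G$ has no idle arcs, then $\mathcal F_G$ is an order polytope exactly when $G+st$ is planar.

### New results

We say that a polytope *is* an order polytope, a unit flow polytope or a face if it is integrally equivalent to one. In Theorems 1 and 2, combinatorial equivalence gives the same statements (see §2).

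Define the faces
$$\mathcal U_{n,m}=\Big\{(a_{ij})\in\mathcal A(n):\ \sum_{j\le i}a_{ij}=1\ \text{ for }2\le i\le m\Big\}.$$

**Theorem 1.** Let $n\ge3$.

1. The maximum dimension of a face of $\mathcal A(n)$ that is a unit flow polytope is $n^2-3n+3$. It is attained by $\mathcal U_{n,n-1}$, which is also an order polytope.
2. The maximum dimension of a face of $\mathcal A(n)$ that is an order polytope is $n^2-3n+4$. It is attained by $\mathcal U_{n,n-2}$.

Thus the codimension $\binom{n-1}2$ in [MMS] improves to the optimal value $n-2$.

A *crown* is a poset on $2\ell\ge6$ elements whose only strict relations are $a_1<b_1>a_2<b_2>\dots>a_\ell<b_\ell>a_1$.

**Theorem 2.**

1. $\mathcal O(P)$ is a face of some $\mathcal A(n)$ if and only if $P^\circ$ is planar and $P$ has no crown as an induced subposet.
2. If $G$ has no idle arcs, then $\mathcal F_G$ is a face of some $\mathcal A(n)$ if and only if the undirected graph underlying $G$ is planar.

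Call $(G,\mathbf a)$ *reduced* if some flow is positive on all arcs and the inequalities $x_e\ge0$ define distinct facets.

**Theorem 3.** Let $(G,\mathbf a)$ be reduced, with $G$ 2-connected. Then $\mathcal F_G(\mathbf a)$ is an order polytope if and only if $G$ has a plane embedding in which $\mathbf a$ vanishes off the outer cycle and its nonzero values alternate $+1,-1,\dots,+1,-1$ around that cycle.

This extends the criterion of [HO] to arbitrary netflows. As explained in §7, it decides for any given face of $\mathcal A(n)$ whether that face is an order polytope.

## 2. Preliminaries

Digraphs may have parallel arcs, and two vertices joined by at least two edges count as 2-connected. Let $\operatorname{Circ}(H)$ be the polytope of circulations $z$ on a digraph $H$ with $0\le z_e\le1$ for every arc $e$.

Order polytopes, unit flow polytopes and the polytopes $\operatorname{Circ}(H)$ are $0/1$-polytopes. By total unimodularity of incidence matrices, they have the following property.

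> **(U)** Each facet has a *slack function*: an affine function equal to $0$ on the facet and to $1$ at all other vertices. Any linearly independent set of linear parts of slack functions extends to a basis of the dual lattice.

The vector of all slack functions is therefore an integral equivalence onto a polytope determined by the vertex–facet incidences (compare [BF+]). So combinatorial and integral equivalence coincide for these polytopes, and we write $\cong$ for both. Faces of order polytopes are order polytopes, and faces of unit flow polytopes are unit flow polytopes.

We use the square-ice description of the faces of $\mathcal A(n)$, which is essentially that of [Str]. Consider the grid graph on $V=[n]^2$. A matrix in $\mathcal A(n)$ labels each horizontal edge by the sum of the entries to its left in that row. It labels each vertical edge by the sum of the entries above it in that column.

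For an ASM $A$, orient the edges labelled $0$ right or up, and those labelled $1$ left or down. Call this digraph $D_A$. If we add half-edges entering at both ends of every row and leaving at both ends of every column, then every vertex has indegree and outdegree $2$.

A labelling comes from a matrix exactly when, at each vertex, the horizontal and vertical increments of the labels agree. Here the half-edges carry $0$ at the start of a line and $1$ at its end. For $X\in\mathcal A(n)$ put
$$z_e=|\text{label}_e(X)-\text{label}_e(A)|.$$
The increment condition becomes conservation of $z$, so $\mathcal A(n)\cong\operatorname{Circ}(D_A)$, with $A$ corresponding to $0$.

Let $F$ be a face containing $A$. Call an arc *frozen* if $z_e$ vanishes on $F$, let $K$ be the set of frozen arcs, and put $H=D_A-K$. Then $F\cong\operatorname{Circ}(H)$. Every arc of $H$ lies on a directed cycle. Hence the components of $H$ are strongly connected, and $\operatorname{Circ}(H)$ spans the space of circulations. If $H$ has $c$ components, counting isolated vertices, then comparing cycle ranks gives
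$$\operatorname{codim}F=|K|-(c-1).\tag{1}$$

## 3. The extremal faces

Let $m\in\{n-2,n-1\}$. As in [MMS], we use corner sums. Put
$$x_{ij}=\min(i,j)-\sum_{i'\le i,\ j'\le j}a_{i'j'}\qquad(0\le i,j\le n).$$
These vanish when $i$ or $j$ lies in $\{0,n\}$, and the remaining ones are lattice coordinates on $\mathcal A(n)$. The partial row sum $\sum_{j'\le j}a_{ij'}$ equals $1-x_{ij}+x_{i-1,j}$ if $i\le j$, and $x_{i-1,j}-x_{ij}$ if $i>j$. Columns are symmetric. So $\mathcal A(n)$ is defined by
$$0\le x_\alpha-x_\beta\le1\tag{2}$$
for adjacent positions $\alpha,\beta$ with $\alpha$ nearer to the diagonal. The face $\mathcal U_{n,m}$ is cut out by $x_{ii}=x_{i-1,i}$ for $2\le i\le m$.

On this face, $1\ge x_{11}\ge x_{22}\ge\dots\ge x_{mm}$ and $x_{n-1,n-1}\le1$. Since $m\ge n-2$, all diagonal coordinates are at most $1$. By (2), all coordinates then lie in $[0,1]$. Conversely, the bounds $0\le x_\alpha\le1$ imply the upper inequalities in (2).

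Let $P_{n,m}$ be obtained from $[n-1]^2$ by identifying $(i-1,i)$ with $(i,i)$ for $2\le i\le m$, with the relations generated by $\beta\le\alpha$ for the pairs in (2). To see that this is a poset, choose $1>d_1>\dots>d_{n-1}>\frac12$. Give the class of $(i,i)$ the value $d_i$, and every other $(i,j)$ the value $2^{-|i-j|}$. All generating relations between distinct classes then hold strictly. Therefore
$$\mathcal U_{n,m}\cong\mathcal O(P_{n,m}),\qquad \dim\mathcal U_{n,m}=(n-1)^2-(m-1).$$
These are the dimensions in Theorem 1. By [Sta], the normalized volume of $\mathcal U_{n,m}$ is the number of linear extensions of $P_{n,m}$, and its Ehrhart polynomial is the order polynomial $\Omega(P_{n,m},t+1)$.

We next show that $\mathcal U_{n,n-1}$ is a unit flow polytope. It contains the identity matrix $I$. In $D_I$, horizontal arcs point toward the diagonal and vertical arcs point away from it. Our face is $\operatorname{Circ}(H)$, where $H$ is $D_I$ without the arcs $(i,i+1)\to(i,i)$ for $2\le i\le n-1$.

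The sets $\{i<j\}$ and $\{i\ge j\}$ induce acyclic subdigraphs of $H$. The only arc from the first set to the second is $e_0:(1,2)\to(1,1)$. Reversing $e_0$ therefore gives an acyclic digraph $G$. Its unique source is $(1,1)$ and its unique sink is $(1,2)$. A unit flow on an acyclic digraph is at most $1$ on each arc, so replacing $z_{e_0}$ by $1-z_{e_0}$ gives $\mathcal U_{n,n-1}\cong\mathcal F_G$.

## 4. Two obstructions

In a strongly connected digraph, call a vertex set *out-tight* if exactly one arc leaves it, and *in-tight* if exactly one arc enters it.

**Lemma 4.** Let $H$ be strongly connected, and suppose $Q=\operatorname{Circ}(H)$ is an order polytope or a unit flow polytope. Then for any two distinct vertices of $H$, some out-tight set contains exactly one of them.

*Proof.* For each arc $e$, introduce symbols $e^0,e^1$ representing the functions $z_e$ and $1-z_e$ on $Q$. A *relation* is a formal real combination of symbols whose function is constant on $Q$. A *unit relation* is one with nonnegative integer coefficients and constant value $1$. We first show that unit relations span all relations.

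For each facet, choose one symbol representing its slack function, and call it a facet symbol. Let $g$ be the function of any symbol $\sigma$. The function $1-g$ is nonnegative on $Q$ and vanishes at some vertex. By the theorems of Farkas and Carathéodory, it is a nonnegative combination of slack functions that vanish at that vertex and have independent linear parts. By (U), the coefficients are integers. So $\sigma$ plus a suitable sum of facet symbols is a unit relation.

It remains to treat relations among facet symbols. Since $Q$ is bounded, one such relation has all coefficients positive. Hence they are spanned by those with nonnegative integer coefficients. Each of the latter is a sum of unit relations, as follows.

- If $Q\cong\mathcal O(P)$, the slack functions are $x_q-x_p$ for the covers $p\lessdot q$ of $\hat P$, where $x_{\hat0}=0$ and $x_{\hat1}=1$. The relation is a nonnegative integer flow from $\hat0$ to $\hat1$ in the Hasse diagram. It is a sum of maximal chains, and each chain is a unit relation.
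- If $Q\cong\mathcal F_G$, identify each facet with an arc whose coordinate is its slack function. The relation is a weighting $w$ of the arcs under which all routes have the same weight $b$. All paths from $s$ to a vertex $q$ then have the same weight $h(q)$. So $w$ is the sum, over $r=1,\dots,b$, of the sets of arcs leaving $\{h<r\}$. Each such set meets every route once, and so is a unit relation.

Now, since $Q$ spans the circulation space, a combination $\alpha$ is a relation exactly when there is a function $\pi$ on the vertices of $H$ with
$$\alpha(e^1)-\alpha(e^0)=\pi(\operatorname{tail}e)-\pi(\operatorname{head}e)\quad\text{for all }e.$$
The function $\pi$ is unique up to an additive constant, and every $\pi$ arises in this way.

Evaluating a unit relation at $z=0$ gives $\sum_e\alpha(e^1)=1$. So its $\pi$ decreases along at most one arc, and by at most $1$. Following a simple directed path from a maximum of $\pi$ to a minimum gives $\max\pi-\min\pi\le1$. The differences of $\pi$ are integers. Hence, up to a constant, $\pi$ is zero or the indicator function of an out-tight set.

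These indicator functions and the constants therefore span all functions on the vertex set. In particular, they separate the vertices. ∎

**Lemma 5.** The polytope
$$\mathcal T=\{y\in\mathbb R^4_{\ge0}:\ y_1+y_2\le1,\ \ y_2+y_3\le1,\ \ y_3+y_4\le1,\ \ y_4+y_1\le1\}$$
is not a unit flow polytope.

*Proof.* All eight inequalities define facets, and every nonzero direction changes at least three slack functions. This is clear if it changes three coordinates. Otherwise it changes at least one coordinate and at least two of the four sums.

Now let $\dim\mathcal F_G>0$, and let $v$ be the first vertex of indegree at least $2$ in a topological order of $G$. An arc entering an earlier vertex is the only arc entering that vertex. By repeated use of conservation, its flow is a sum of flows on arcs whose heads are $v$ or later. So every facet is defined by an arc of the latter kind. Two routes that enter $v$ by different arcs and coincide afterwards differ in just two such arcs. Their difference changes at most two slack functions. ∎

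## 5. The upper bounds

Theorem 1 follows from §3, Lemma 5 and the next proposition. Its proof uses uncrossing of tight cuts, a standard technique in matching theory [Lo].

**Proposition 6.** Let $F$ be a face of $\mathcal A(n)$ of codimension $k\le n-3$ that is an order polytope or a unit flow polytope. Then $k=n-3$, and $F$ has a face equivalent to $\mathcal T$.

*Proof.* Choose a vertex $A$ of $F$, and let $H,K,c$ be as in §2.

**Step 1: cuts in the grid.** For $X\subseteq V$, let $f^+(X)$ and $f^-(X)$ count the arcs of $D_A$ leaving and entering $X$. Let $r$ be the number of maximal horizontal runs of $X$, and $r'$ the number of maximal vertical runs of $V\setminus X$. Let $b_h$ and $b_v$ count the horizontal and vertical boundary half-edges at $X$. Balancing degrees and counting ends of runs give
$$f^+-f^-=b_h-b_v,\qquad f^++f^-=(2r-b_h)+(2r'-2n+b_v).$$
Hence
$$f^+(X)=r+r'-n.\tag{3}$$

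Call the rows and columns with indices $2,\dots,n-1$ *interior*. Let $\rho(X)$ and $\gamma(X)$ count the interior rows and interior columns meeting $X$.

Suppose $X$ is nonempty and misses some row. Then $r'\ge n$, and $r'\ge n+1$ if $X$ misses both rows $1$ and $n$. Consequently
$$f^+(X)\ge\rho(X)+1,\quad\text{strictly if $X$ meets both rows $1$ and $n$.}\tag{4}$$
Transposing $A$ transposes $D_A$ and reverses its arcs. So (3) and (4) have counterparts for $f^-$, with rows and columns exchanged.

**Step 2: the main component.** If every component of $H$ missed a row, then summing (4) would give $|K|\ge n-2+c$. By (1) this would mean $k\ge n-1$. So some component meets all rows, and likewise some component meets all columns.

A top-to-bottom path and a left-to-right path in the grid share a vertex. Hence these two components are the same component $C$, and each other component misses a row and misses a column. Call the other $c-1$ components *holes*.

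From now on, tightness refers to the strongly connected digraph $H[C]$. Lemma 4 applies to it, because $\operatorname{Circ}(H[C])$ is a face of $F$.

A *row piece* is an out-tight subset of $C$ that misses a row. A *column piece* is an in-tight subset of $C$ that misses a column. We have:
$$\text{if $X\subset C$ is out-tight, then $X$ is a row piece or $C\setminus X$ is a column piece.}\tag{5}$$
Indeed, let $e$ be the arc leaving $X$. Every vertex of $X$ reaches the tail of $e$ within $X$. Every vertex of $C\setminus X$ is reached from the head of $e$ within $C\setminus X$. So both sets are connected, and (5) follows from the same fact about crossing paths.

**Step 3: packings.** A *packing* is a family of disjoint pieces, each designated as a row piece or a column piece. By (4), at least $\rho(X)$ frozen arcs leave a row piece $X$, and at least $\rho(X)+1$ leave a hole $X$. Arcs leaving disjoint sets are distinct. So by (1) and symmetry, every packing satisfies
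$$\sum_{\text{row pieces and holes}}\rho(X)\le k,\qquad \sum_{\text{column pieces and holes}}\gamma(X)\le k.\tag{6}$$

Thus at least $n-2-k$ interior rows meet no row piece and no hole. Likewise, at least $n-2-k$ interior columns meet no column piece and no hole. Their intersections are uncovered vertices of $C$. Hence
$$\text{every packing leaves at least $(n-2-k)^2\ge1$ vertices of $C$ uncovered.}\tag{7}$$

Intersect $C$ with row $1$, with row $n$, with column $1$ minus its corners, and with column $n$ minus its corners. These four sets are nonempty, since $C$ meets every line and contains both neighbours of any corner it contains. By (3), its counterpart and strong connectivity, they form a packing.

Call a packing *admissible* if each of these four sets lies within one of its pieces. Choose an admissible packing that covers as many vertices as possible and, subject to this, has as few pieces as possible.

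**Step 4: only one vertex is uncovered.** Suppose two vertices of $C$ are uncovered. By Lemma 4 we may name them $u,v$ so that some out-tight set $X$ contains $u$ but not $v$.

Suppose a piece $Y$ of the packing meets both $X$ and $C\setminus X$. The number of arcs leaving a set is submodular, and it is at least $1$ on nonempty proper subsets of $C$. If $Y$ is out-tight, it follows that $X\cup Y$ is out-tight. If $Y$ is in-tight, the same argument applied to $X$ and $C\setminus Y$ shows that $X\setminus Y$ is out-tight.

Making these replacements one piece at a time, we may assume that $X$ splits no piece and still separates $u$ from $v$. By (5), one of $X$ and $C\setminus X$ is a piece. Substituting it for the pieces it contains gives an admissible packing that covers more vertices, a contradiction.

By (7), we conclude that $k=n-3$ and that exactly one vertex $u=(i,j)$ of $C$ is uncovered. Moreover, $i$ is the only interior row meeting no row piece or hole, and $j$ is the only interior column meeting no column piece or hole.

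**Step 5: there are exactly four pieces.** Both inequalities in (6) must now be equalities. This has the following consequences, together with their counterparts for columns and heads of arcs:

- each interior row other than $i$ meets exactly one row piece or hole;
- no row piece meets both rows $1$ and $n$;
- the tail of each frozen arc lies in a row piece or a hole.

Column $j$, apart from $u$, is covered by row pieces. It contains no head of a frozen arc, so all its edges belong to $H$.

No arc of $H$ joins two row pieces. Otherwise their union would be out-tight and miss row $i$, and we could merge them. Hence the part of column $j$ above $u$ lies in one row piece $N$, and the part below $u$ lies in one row piece $S$. By the second consequence, $N\ne S$.

By admissibility, $N$ and $S$ contain all vertices of $C$ in rows $1$ and $n$, respectively. Together they meet every interior row except $i$, so there is no other row piece.

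In the same way, the parts of row $i$ to the left and right of $u$ lie in distinct column pieces $W$ and $E$. Any further column piece would lie in columns $1$ and $n$, whose vertices in $C$ are already covered. Thus
$$C=N\sqcup S\sqcup W\sqcup E\sqcup\{u\}.$$
Each piece is joined to $u$ by exactly one arc of $H$. No arc of $H$ joins $N$ to $S$ or $W$ to $E$.

We claim that each of $N,S$ is joined in $H$ to each of $W,E$. Suppose, say, that no arc joins $N$ and $W$. If the arc between $N$ and $u$ points to $u$, then only the unique arc entering $E$ can enter $N\cup E$. Otherwise, the arc leaving $N$ goes to $E$, and only the arc from $u$ to $N$ enters $N\cup E$.

In either case $S\cup W\cup\{u\}$ is out-tight. It misses row $1$, so it is a row piece. Together with $N$ and $E$ it covers $C$, contradicting (7). The other three cases are symmetric.

**Step 6: the face $\mathcal T$.** Call the unique arc leaving $N$ or $S$, or entering $W$ or $E$, the *special arc* of that piece. In $N$ and $S$, choose spanning trees of $H$-arcs directed toward the tail of the special arc. In $W$ and $E$, choose spanning trees directed away from its head. Set $z_e=0$ on all other arcs inside the pieces.

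Let $H'$ be the five-vertex digraph obtained from $H[C]$ by shrinking each piece to a vertex and discarding its internal arcs. A point of $\operatorname{Circ}(H')$ extends uniquely to a circulation along the chosen trees. The value on a tree arc lies between $0$ and the value on the special arc of its piece. So $\operatorname{Circ}(H')$ is equivalent to a face of $F$.

On $H'$, put $y_e=1-z_e$ for special arcs and $y_e=z_e$ otherwise. An arc between a row piece and a column piece is special for both or for neither. Conservation at a piece $X$ therefore reads
$$\sum_{e\text{ incident to }X}y_e=1.$$
These four equations imply conservation at $u$. Together with $y\ge0$ they also imply $y\le1$, and so they define $\operatorname{Circ}(H')$.

Keep one arc for each of the pairs $NW$, $WS$, $SE$, $EN$, and set $y_e=0$ on the other arcs between pieces. The four arcs at $u$ act as slack variables, and the resulting face is $\mathcal T$. ∎

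## 6. Which polytopes occur

**Proposition 7.** Up to equivalence, the faces of the polytopes $\mathcal A(n)$ are exactly the polytopes $\operatorname{Circ}(H)$, where $H$ is planar and all indegrees and outdegrees are at most $2$.

*Proof.* One direction was shown in §2. For the other, every planar graph of maximum degree at most $4$ has a subdivision contained in a rectangular grid [Va]. Subdividing arcs preserves $\operatorname{Circ}(H)$, so assume that $H$ lies in such a grid. We complete it to an ASM by inserting rows and columns, in the spirit of [BKMS].

At each grid vertex, orient the four half-edges with two in and two out, agreeing with $H$. Label them $0$ or $1$ by the rule of §2. The horizontal and vertical increments of the labels then agree; take this number as the matrix entry at that vertex. Also place a label $0$ before the start of each row and column, and a label $1$ after its end.

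Two labels facing each other across a gap may disagree. For each disagreement in a row, insert a new column in that gap, with the required increment $\pm1$ in that row. If the increment is $-1$, also add a new top row and a new bottom row, each with a $1$ in the new column. Treat disagreements in the original columns symmetrically. Make all other new entries $0$.

The nonzero entries of each new line are $(1)$ or $(1,-1,1)$. Each original line has partial sums in $\{0,1\}$ that match its labels, and has total $1$. So the matrix is an ASM $A$; it is square because all its line sums are $1$.

There was no disagreement on an arc of $H$, so $D_A$ contains a directed subdivision of $H$. Setting $z_e=0$ on all other arcs gives the required face. ∎

Write $M(G)$ for the cycle matroid of $G$. We use three theorems of Whitney (see [Ox, Ch. 5] and [MT, Ch. 2]).

- **(W1)** $G$ is planar if and only if $M^*(G)$ is graphic.
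- **(W2)** If $G$ is 2-connected, and $G'$ is a connected graph on the same edge set with $M(G')=M^*(G)$, then $G'$ is the dual of some plane embedding of $G$.
- **(W3)** A simple 3-connected graph is determined by its cycle matroid among graphs without isolated vertices.

### Proof of Theorem 2

**Planarity is necessary.** Following [HO], consider the matroid of facet normals. For $\mathcal O(P)$ it is $M(P^\circ)$, and for $\mathcal F_G$ without idle arcs it is $M^*(G)$ [HO, §3].

For a face $\operatorname{Circ}(H)$ as in §2, the functionals $z_e$ represent $M^*(H)$, which is the cycle matroid of a planar graph. Up to sign and repetition, the facet normals are among these functionals. So their matroid is also the cycle matroid of a planar graph, and both it and its dual are graphic. By (W1), $P^\circ$ is planar in part 1 and $G$ is planar in part 2.

**The order polytope of a crown is not a face.** Using the coordinates $x_{a_i}$ and $1-x_{b_i}$, this polytope is
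$$\{y\in\mathbb R_{\ge0}^{2\ell}:\ y_i+y_{i+1}\le1\text{ for all }i \bmod 2\ell\}.$$
Its vertices are the stable sets of a $2\ell$-cycle. Let $g$ be a nonconstant affine function that is $0/1$-valued on the vertices. Replacing $g$ by $1-g$ if necessary, assume $g(0)=0$. Evaluating on stable sets of sizes one and two shows that $g$ is $y_i$ or $y_i+y_{i+1}$.

Suppose the polytope is a face $\operatorname{Circ}(H)$ as in §2, and discard the isolated vertices of $H$. Then the linear parts of the $z_e$ are, up to sign and repetition, exactly the facet normals. Their matroid is that of a wheel with rim length $2\ell$, with parallel elements added. In particular, $H$ is connected. By (W3), its plane dual is that wheel with parallel edges added.

Choose a rim cycle for which the side not containing the hub is minimal under inclusion. That side contains no vertices or edges, so it is a face of length $2\ell$. Thus $H$ has a vertex of degree $2\ell\ge6$, which is impossible.

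**An induced crown gives a face of $\mathcal O(P)$.** Suppose $P$ contains an induced crown. For $p\in P$, put $L(p)=\{a_i:a_i\le p\}$ and $U(p)=\{b_i:b_i\ge p\}$. Since $\ell\ge3$, these sets cannot both have two or more elements. Define
$$r(p)=\begin{cases}\hat1&\text{if }U(p)=\emptyset,\\ \hat0&\text{if }U(p)\ne\emptyset,\ L(p)=\emptyset,\\ b&\text{if }U(p)=\{b\},\ L(p)\neq\emptyset,\\ a&\text{if }|U(p)|\ge2,\ L(p)=\{a\}.\end{cases}$$
As $p$ increases, $U(p)$ shrinks and $L(p)$ grows, and it follows that $r$ is order-preserving. Also, $r$ fixes the crown, and $r(p)$ is comparable to $p$ in $\hat P$.

Hence the equations $x_p=x_{r(p)}$ define a face of $\mathcal O(P)$ equivalent to the order polytope of the crown. So $\mathcal O(P)$ is not a face of any $\mathcal A(n)$.

**Sufficiency in part 1.** Disjoint unions of posets, and of digraphs, give products of polytopes. A one-element poset corresponds to a directed 2-cycle. So by Proposition 7, we may assume that $P$ is connected and $|P|\ge2$.

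Let $o$ be the vertex $\hat0=\hat1$ of $P^\circ$. The graph $P^\circ$ is 2-connected: deleting $o$ leaves it connected, and after deleting any other vertex, each remaining element still reaches $o$ by going up or down. So the faces of a plane embedding of $P^\circ$ are bounded by cycles.

Regard $o$ as smaller than every element of $P$. Whenever two nonconsecutive vertices of a face are comparable, join them by an edge through that face. This splits the face into two shorter ones, so the process ends.

At the end, a face of length at least $4$ has no comparable nonconsecutive vertices. It therefore avoids $o$ and alternates up and down. Since $P$ has no induced crown, its length is $4$. Orient every edge from its smaller to its larger end. Each face then has at most two edges in each direction, so the dual digraph $H$ has indegrees and outdegrees at most $2$.

The circulations on $H$ are exactly the differences $x_q-x_p$ along the edges $p\to q$, for functions $x$ with $x_o=0$. The conditions $0\le x_q-x_p\le1$ hold on $\mathcal O(P)$ and include all its facet inequalities. Thus $\mathcal O(P)\cong\operatorname{Circ}(H)$, and Proposition 7 applies.

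**Sufficiency in part 2.** Embed $G$ in the plane. The arcs entering any vertex $v$ are consecutive around $v$. Otherwise, four arcs would occur in the cyclic order in, out, in, out. Extending the incoming pair back toward $s$, and the outgoing pair forward toward $t$, gives two undirected cycles. By acyclicity they meet only at $v$, and they cross there. This is impossible in the plane.

If a vertex has indegree above $2$, merge two consecutive incoming arcs at a new vertex and join the new vertex to it by one arc. Treat outdegrees in the same way. These operations preserve planarity, acyclicity and $\mathcal F_G$. So we may assume that all indegrees and outdegrees are at most $2$.

Reverse the arcs of one route to obtain $H$. The degree bounds still hold. Replacing $x_e$ by $1-x_e$ along that route gives $\mathcal F_G\cong\operatorname{Circ}(H)$, and Proposition 7 applies. ∎

## 7. Recognizing order polytopes

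We first explain how Theorem 3 applies to a face $\operatorname{Circ}(H)$ of $\mathcal A(n)$. Replace each arc $e:u\to v$ by two arcs $u\to w_e\leftarrow v$, carrying $z_e$ and $1-z_e$. Give $w_e$ netflow $-1$, and give each old vertex netflow equal to its indegree in $H$. This presents the face as a polytope $\mathcal F_G(\mathbf a)$.

Any nonempty $\mathcal F_G(\mathbf a)$ can be put in reduced form. First delete the arcs whose flow is always zero. Then successively contract arcs whose inequality $x_e\ge0$ is redundant. The polytope is unchanged, and the digraph stays acyclic because the polytope is bounded.

The reduced digraph has no bridges, since a bridge carries constant flow. Its polytope is the product of reduced flow polytopes of its 2-connected blocks. A product is an order polytope exactly when all its factors are, because order polytopes are closed under products and faces. So it suffices to apply Theorem 3 to each block.

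### Proof of Theorem 3

Suppose the embedding exists. We use planar duality as in [MMS, LMS]. From the vertices with $a_v\ne0$, draw disjoint rays to infinity in the outer face. Let each ray carry flow $1$, inward if $a_v=1$ and outward if $a_v=-1$.

Real solutions of the netflow equations correspond to functions $h$ on the regions, up to an additive constant. The flow on an arc or ray is the value of $h$ on its left minus the value on its right. Since the rays alternate, we may normalize $h$ to be alternately $0$ and $1$ on the unbounded regions.

The values on the bounded regions are then lattice coordinates. Each inequality $x_e\ge0$ compares two coordinates, or a coordinate with one of the constants $0,1$. Since the polytope is bounded, each coordinate is bounded above and below by constants through chains of these comparisons. Some point satisfies all the comparisons strictly. Hence they contain no cycle, every lower constant is $0$, and every upper constant is $1$. They therefore define an order polytope.

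Conversely, let $\varphi:\mathcal O(P)\to\mathcal F_G(\mathbf a)$ be an integral equivalence. Matching facets identifies the arcs $e$ of $G$ with the covers $p\lessdot q$ of $\hat P$. Each arc lies on an undirected cycle, so $x_e$ is a primitive lattice functional. Therefore
$$\varphi(y)_e=y_q-y_p,\qquad\text{where } y_{\hat0}=0,\ y_{\hat1}=1.$$

The linear parts of the two sides show that $M^*(G)=M(P^\circ)$. By (W2), $G$ has a plane embedding with dual $P^\circ$. Take the face corresponding to $\hat0=\hat1$ as the outer face. Its boundary cycle $Z$ is the disjoint union of two nonempty sets of arcs: $Z_0$, corresponding to the covers $\hat0\lessdot p$, and $Z_1$, corresponding to the covers $p\lessdot\hat1$.

The flows $\varphi(\mathbf 0)$ and $\varphi(\mathbf 1)$ are the indicator vectors of $Z_1$ and $Z_0$, respectively. Their difference is a circulation on $Z$, so all arcs of $Z_1$ point the same way around $Z$. Thus $Z_1$ is a union of vertex-disjoint directed subpaths of $Z$, all oriented the same way.

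The netflow $\mathbf a$ of $\varphi(\mathbf 0)$ is $+1$ at the start of each subpath, $-1$ at its end, and $0$ elsewhere. This is the required alternation. ∎
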